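\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\infspec}{inf\, spec}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A criterion for excited eigenvalues of polaron models]{A two-sided criterion for excited eigenvalues of polaron models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor depending only on the dimension, how strong the interaction in a polaron model has to be in order to produce an excited eigenvalue below the essential spectrum. The criterion is explicit and covers all rotation invariant form factors in dimension $d\geq 2$. We also show that such a polaron has an excited eigenvalue as soon as its effective mass exceeds a constant depending only on $d$.
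\end{abstract}


\maketitle

\section{Main Results}

A polaron with total momentum zero is described by the Hamiltonian
\begin{equation}\label{ham}
H = P^2 + \Phi(v) + \N
\end{equation}
on the bosonic Fock space $\F$ over $L^2(\R^d)$. Here $P=\int k\, a_k^\dagger a_k\,\dd k$, $\N=\int a_k^\dagger a_k\,\dd k$ and $\Phi(v)=a(v)+a^\dagger(v)$. Our standing assumptions are that $v$ is even and that $(1+|k|)^{-1}v\in L^2(\R^d)$. Then $H$ is semibounded, with form domain $\D=D(|P|)\cap D(\N^{1/2})$. Its ground state energy $E_0=E_0(v)$ is a simple eigenvalue, and its essential spectrum is $[E_0+1,\infty)$ \cite{Moll,LMM}. An eigenvalue in $(E_0,E_0+1)$ will be called \emph{excited}.

We ask for which $v$ there are excited eigenvalues. The answer is given in terms of
\begin{equation}\label{def:Q}
Q(v)=\sup_{K\geq 1} q(K)\,,\qquad q(K)=\frac 1{K^4}\int_{|k|\leq K} k^2 |v_k|^2\,\dd k\,.
\end{equation}

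\begin{theorem}\label{thm:main}
For $d\geq 2$ there are constants $0<c_d<C_d$ such that, for every rotation invariant $v$,
\begin{itemize}
\item[(a)] $H$ has an excited eigenvalue if $Q(v)\geq C_d$;
\item[(b)] $H$ has no excited eigenvalue if $Q(v)\leq c_d$.
\end{itemize}
\end{theorem}

For $v=gu$ with $u\neq 0$ fixed, excited eigenvalues thus first appear at a coupling $g$ of order $Q(u)^{-1/2}$, and they are present for all $g^2\geq C_d/Q(u)$. For example, the contact interaction $u=1_{|k|\leq\Lambda}$ with $\Lambda\geq 1$ has $Q(u)$ of order $\Lambda^{d-2}$. In the plane the transition therefore takes place in a window of couplings that does not depend on the cutoff.

A sufficient condition can also be stated without reference to $v$. Let
$$
h(p)=(P+p)^2+\Phi(v)+\N-E_0\,,\qquad h=h(0)\,.
$$
For rotation invariant $v$, the effective mass in units of the bare mass is defined by $\infspec h(p)=p^2/m_{\rm eff}+o(p^2)$ as $p\to0$.

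\begin{theorem}\label{thm:mass}
For $d\geq 2$ there is a constant $m_d$ such that $H$ has an excited eigenvalue whenever $v$ is rotation invariant and $m_{\rm eff}\geq m_d$.
\end{theorem}

If one does not ask for uniformity in the form factor, rotation invariance can be replaced by a mild condition at large $k$, and $d=1$ is allowed.

\begin{theorem}\label{thm:gen}
Let $d\geq 1$ and $v=gu$ with $u\neq0$. Assume that, for some $A_0>0$ and all large $K$,
\begin{equation}\label{tail}
K^4\int_{|k|>K} k^{-2}|u_k|^2\,\dd k\leq A_0\int_{|k|\leq K}k^2|u_k|^2\,\dd k\,.
\end{equation}
Then $H$ has an excited eigenvalue for all sufficiently large $g$.
\end{theorem}

Condition \eqref{tail} holds if $|k|u\in L^2(\R^d)$, and also if $|u|$ is homogeneous outside a ball. In particular, it covers the one-dimensional and the anisotropic Fr\"ohlich models.

Our starting point is the work of Seiringer \cite{Seir}. Following results of Minlos \cite{Minl} and Dahlb{\ae}k \cite{Dahl}, he proved that there are no excited eigenvalues if $\sup_p\|(1+|k-p|)^{-1}v\|$ is small. Mitrouskas \cite{Mit1} extended this to all total momenta for the Fr\"ohlich model, where $d=3$ and $v_k=g|k|^{-1}$. Since $Q(v)\leq 4\|(1+|k|)^{-1}v\|^2$, part (b) contains the rotation invariant case of \cite{Seir}. Its hypothesis is strictly weaker: in the planar example above, the norm used in \cite{Seir} diverges as $\Lambda\to\infty$.

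The main novelty lies in the existence statements. Excited eigenvalues of the Fr\"ohlich model at large $g$ were found by Mitrouskas and Seiringer \cite{MS}, who showed that their number diverges, and their asymptotics were determined in \cite{Mit2}. These works give much finer information on that model than we do. They rely on the uniqueness and non-degeneracy of the Pekar minimizer and on a two-term expansion of $E_0$, none of which is available for general $v$. To our knowledge, existence was open even for the two-dimensional Fr\"ohlich model, $v_k=g|k|^{-1/2}$. Numerical results and strong coupling calculations for the one-dimensional Fr\"ohlich and Holstein models can be found in \cite{Tayl,BTB}. A different relation between the spectral gap and the energy-momentum relation, which involves the vacuum overlap of the ground state, is given in \cite{Polz}.

Our existence proof uses no asymptotic expansion. The absence of excited eigenvalues is a Poincar\'e inequality for the phonon field, with exactly the constant of the free field. We apply it to the depth of the potential well created by the electron, and find that the depth fluctuates hardly more than it would through vacuum noise alone. The depth is driven by the electron, however, so the driving force has to be almost constant. This contradicts the uncertainty principle for the electron.

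The constants we obtain are far from optimal. We do not know whether, for $v=gu$, the window left open by Theorem~\ref{thm:main} contains just one transition point.

\section{Preliminaries}

After a change of the phases of the $a_k$ we may take $v$ real, and we assume $v\neq0$. We set $\dd\nu=v_k^2\,\dd k$. Constants $c,C>0$ depend only on $d$ unless stated otherwise.

We shall use the known fact that $h(p)\geq0$ for all $p$ \cite{Gros,LMM}. For $K>0$ and unit vectors $e$ it gives
\begin{equation}\label{gal}
\pm 2K e\cdot(P+p)\leq h(p)+K^2\,,\qquad h(p+k)+K^2\leq 3\left(h(p)+K^2\right)\ \text{ for } |k|\leq K.
\end{equation}
With $\N_S$ the number of phonons with momentum in $S$, the commutator estimate of Lieb and Yamazaki \cite{LY} reads
\begin{equation}\label{LY}
|\langle\chi,\Phi(1_Sv)\chi\rangle|\leq 4\Big(\int_S k^{-2}\dd\nu\Big)^{1/2}\|P\chi\|\,\|(\N_S+1)^{1/2}\chi\|\,.
\end{equation}
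In particular, $H$ is the norm resolvent limit of the operators with form factor $1_{|k|\leq\Lambda}v$ as $\Lambda\to\infty$.

Let $\hh$ be the real Hilbert space of all $f\in L^2(\R^d)$ with $f_{-k}=\overline{f_k}$. In the Schr\"odinger representation $\F=L^2(\gamma)$, the operators $\Phi(f)$, $f\in\hh$, are centered Gaussian variables $\phi(f)$ of variance $\|f\|^2$, and $a(f)$ is the derivative in the direction $f$. We write $\nabla$ for the corresponding $\hh$-valued gradient. Moreover, $e^{iz\cdot P}F=F\circ T_z$ with $(T_z\phi)(f)=\phi(e^{ik\cdot z}f)$, and we set $\partial=iP$.

The semigroup $e^{-tH}$ preserves positivity. It is ergodic, since the indicator function of an invariant set lies in $\D\subset D(\N^{1/2})$ and is therefore constant. Hence the normalized ground state $\psi$ is strictly positive. We write $\langle\,\cdot\,\rangle$ for expectation values in $\psi$, and note that $\langle P\rangle=0$. With $\mu=\psi^2\gamma$, the ground state representation is
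\begin{equation}\label{gsr}
\langle F\psi,hF\psi\rangle=\int\left(\|\nabla F\|^2+|\partial F|^2\right)\dd\mu\,.
\end{equation}
There is no excited eigenvalue if and only if
\begin{equation}\label{gap}
h\geq 1-|\psi\rangle\langle\psi|\,.
\end{equation}

The pull-through formula $a_k\psi=-v_k(h(k)+1)^{-1}\psi$ shows that
\begin{equation}\label{pull}
\|a_k\psi\|^2\leq v_k^2\rho(k)\,,\quad \langle\Phi(fv)\rangle=-2\int f\rho\,\dd\nu\,,\quad\text{where } \rho(k)=\left\langle (h(k)+1)^{-1}\right\rangle\in(0,1],
\end{equation}
for bounded real $f$. For such $f$, conjugating $H$ with $e^{i\theta\dd\Gamma(f)}$ yields an analytic family of type (B) in $\theta$, so $\dd\Gamma(f)\psi\in\D$. In particular $\N\psi\in\D$, which justifies the commutator calculations below.

For a bounded set $S=-S$, let
$$
b_k=a_k+v_k\,,\qquad M_S=\int_S b_k^\dagger b_k\,\dd k\,,\qquad \sigma_S=\int_Sk^2\,\dd\nu\,.
$$

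\begin{lemma}\label{lem:ir}
We have $E_0(v)\leq E_0(1_{S^c}v)-\nu(S)+\sqrt{d\sigma_S}$, and $M_S\leq h(p)+\sqrt{d\sigma_S}$ for all $p$. Moreover,
\begin{equation}\label{signal}
\int_{|k|\leq K}k^2\rho\,\dd\nu\geq 8dK^4\qquad\text{if } q(K)=16d\,.
\end{equation}
\end{lemma}

\begin{proof}
The ground states for $1_Sv$ and $1_{S^c}v$ contain only phonons in $S$ and $S^c$, respectively, and both have mean momentum zero. Their product thus gives $E_0(v)\leq E_0(1_Sv)+E_0(1_{S^c}v)$. Since the energy is minimal at total momentum zero, $E_0(1_Sv)$ is also the ground state energy of the electron-field Hamiltonian on $L^2(\R^d)\otimes\F$. There we use the product of a Gaussian, whose density has variance $s$ in each coordinate, and the coherent state of amplitude $-1_Sv$ (compare \cite{MyS}). This gives $E_0(1_Sv)+\nu(S)\leq d/(4s)+s\sigma_S$, and the first claim follows by optimizing over $s$.

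The second claim follows from the first and $h(p)+E_0\geq E_0(1_{S^c}v)+M_S-\nu(S)$. For $S=\{|k|\leq K\}$ and $q(K)=16d$ it implies
$$
\int_S(1-\rho)^2\dd\nu=\int_S|\langle b_k\rangle|^2\dd k\leq\langle M_S\rangle\leq 4dK^2\,.
$$
By Cauchy--Schwarz, $\int_Sk^2(1-\rho)\,\dd\nu\leq 8dK^4$, which is \eqref{signal}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main}(a) and~\ref{thm:gen}}\label{sec:a}

Both theorems rest on the following Proposition, which holds for all $d\geq1$ and all even $v$. Its hypotheses say that the electron is confined to a length $1/K$ by the phonons of momentum at most $K$, and that it is not confined to a much shorter length.

\begin{proposition}\label{prop}
For $A\geq1$ there is a $K_*$, depending only on $A$ and $d$, with the following property. If
\begin{equation}\label{hyp}
q(K)\leq A\,,\qquad \int_{|k|\leq K}k^2\rho\,\dd\nu\geq \frac{K^4}A\,,\qquad \langle|P|\rangle\leq AK
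\end{equation}
for some $K\geq K_*$, then $H$ has an excited eigenvalue.
\end{proposition}

The proof is given in Section~\ref{sec:prop}. To find a suitable $K$ we have to control the phonons of large momentum. The bound \eqref{LY} is not enough for this purpose, because $Q(v)$ does not control $\int_{|k|>1}k^{-2}\dd\nu$. All that follows from a dyadic decomposition is
\begin{equation}\label{growth}
\nu(K_0<|k|\leq\Lambda)\leq 6\Lambda^2\sup_{K\geq K_0}q(K)\,.
\end{equation}
We use instead the next Lemma, which is proved in the appendix. For given $K_0$, let
$$
M=M_{\{|k|\leq K_0\}}+\N_{\{|k|>K_0\}}\,.
$$

\begin{lemma}\label{lem:uv}
Let $d\geq2$ and let $v$ be rotation invariant. Let $K_0\geq1$ and $\kappa_0^2\geq\lambda\geq24\sup_{K\geq K_0}q(K)$. Define a multiplication operator $\kappa$ on $\F$ as the positive solution of
\begin{equation}\label{def:kappa}
\kappa^2=\kappa_0^2+\lambda\sum_{j:\,|k_j|>K_0}\min\left\{1,(\kappa/|k_j|)^{1/5}\right\},
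\end{equation}
where the $k_j$ are the phonon momenta. Then, for every radial $f$ with $0\leq f\leq 1_{|k|>K_0}$,
\begin{equation}\label{uv}
h+\Phi(fv)\geq M+\kappa^{1/2}|P|^{3/2}-C\kappa^2-\sqrt{d\,q(K_0)}\,K_0^2-3\int fk^{-2}\dd\nu\,.
\end{equation}
\end{lemma}

The solution of \eqref{def:kappa} is unique, since the right side divided by $\kappa^2$ is strictly decreasing. It satisfies
\begin{equation}\label{kappa}
\kappa_0^2\leq\kappa^2\leq\kappa_0^2+\lambda M\,,\qquad \kappa^{9/5}\leq\kappa_0^{9/5}+\lambda Y\,,\qquad Y=\dd\Gamma\big(1_{|k|>K_0}|k|^{-1/5}\big)\,.
\end{equation}

The function $q$ is continuous and vanishes at infinity. For the rest of this section, let $K_0\geq1$ be the smallest number such that $q\leq16d$ on $[K_0,\infty)$. Then $Q(v)\leq16dK_0^4$, and $q(K_0)=16d$ if $K_0>1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We assume \eqref{gap} and show that
\begin{equation}\label{concl}
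K_0\leq C\,,\qquad \langle M\rangle\leq C\,.
\end{equation}
Let
$$
I=\int_{|k|>K_0}|k|^{-1/5}\rho\,\dd\nu\,,\qquad K^{9/5}=K_0^{9/5}+I\,.
$$
By \eqref{pull}, $I$ is finite, $\langle Y\rangle\leq I$, and
$$
\langle Y\psi,hY\psi\rangle=\tfrac12\langle[Y,[H,Y]]\rangle=\int_{|k|>K_0}|k|^{-2/5}\rho\,\dd\nu\leq I\,.
$$
Hence \eqref{gap} gives $\langle Y^2\rangle\leq I^2+I\leq2K^{18/5}$.

We apply Lemma~\ref{lem:uv} with $\lambda=384d$, $\kappa_0^2=\lambda K^2$ and $f=(K/|k|)^{1/10}1_{|k|>K}$. By \eqref{kappa} we have $\langle\kappa^2\rangle\leq\langle\kappa^{18/5}\rangle^{5/9}\leq CK^2$, and by \eqref{growth} we have $\int fk^{-2}\dd\nu\leq C$. The expectation value of \eqref{uv} in $\psi$ thus yields
\begin{equation}\label{apriori}
\langle M\rangle+K^{1/2}\langle|P|^{3/2}\rangle+\int f\rho\,\dd\nu\leq CK^2\,.
\end{equation}
In particular $\langle|P|\rangle\leq CK$, and \eqref{concl} follows once we know that $K\leq C$.

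Suppose first that $K<2K_0$. Either $K_0=1$, or \eqref{signal} shows that \eqref{hyp} holds at the scale $K_0$, with $A$ depending only on $d$. In the latter case Proposition~\ref{prop} gives $K_0\leq C$.

Suppose next that $K\geq2K_0$, so that $I\geq K^{9/5}/2$. For $B\geq1$, the region $|k|\leq K/B$ contributes at most $C(K/B)^{9/5}$ to $I$, by \eqref{growth}. The region $|k|>BK$ contributes at most $CB^{-1/10}K^{9/5}$, by \eqref{apriori}. For a large $B$ depending only on $d$, the remaining region thus contributes at least $K^{9/5}/4$, and therefore $\int_{|k|\leq BK}k^2\rho\,\dd\nu\geq cK^4$. Now \eqref{hyp} holds at the scale $BK$, and Proposition~\ref{prop} gives $K\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
We have $K_0\to\infty$ as $g\to\infty$. For large $g$, \eqref{tail} therefore implies
$$
\int_{K_0}^\infty q(K)\frac{\dd K}K=\frac14\Big(q(K_0)+\int_{|k|>K_0}k^{-2}\dd\nu\Big)\leq4d(1+A_0)\,.
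$$
With $B$ depending only on $A_0$ and $d$, there is thus a $K\in[K_0,BK_0]$ such that $\int_{|k|>K}k^{-2}\dd\nu\leq A_0q(K)\leq1/8$. Then \eqref{LY} gives $H\geq\frac12P^2-1-\nu(|k|\leq K)$, while $E_0\leq4dK^2-\nu(|k|\leq K)$ by Lemma~\ref{lem:ir}. Hence $\langle P^2\rangle\leq CK^2$. Together with \eqref{signal} at $K_0$, this verifies \eqref{hyp} with an $A$ independent of $g$.
\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{sec:prop}

We assume \eqref{gap} and \eqref{hyp}, and derive a contradiction for large $K$. In this section constants may also depend on $A$.

Let $\ell=\ln K$. At least one of the sets $\{|k|\leq K/\ell\}$ and $\{K/\ell<|k|\leq K\}$, which we call $S$, satisfies
\begin{equation}\label{S}
\frac{K^4}{2A}\leq\int_Sk^2\rho\,\dd\nu\leq\sigma_S\leq AK^4\,.
\end{equation}
For $y\in\R^d$ we define
$$
w=-1_Sv\,,\qquad w_y=e^{ik\cdot y}w\,,\qquad r(y)=\|w_y-w\|\,,\qquad V(y)=\phi(w_y)\,.
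$$
Thus $-V$ is the potential generated by the modes in $S$, as seen from the electron. The map $y\mapsto w_y$ has Lipschitz constant at most $CK^2$.

We need the usual path integral description of the ground state, see \cite{Spoh,BHLMS}. We recall its derivation in order to cover our class of form factors.

\begin{lemma}\label{lem:path}
There is a continuous process $(x_t)_{t\in\R}$ in $\R^d$ with stationary increments, $x_0=0$ and $\E e^{p\cdot x_t}\leq e^{|t|p^2}$, for which the following holds. Let $Z$ be an independent centered Gaussian process with $\E Z_t(f)Z_s(f')=e^{-|t-s|}\langle f,f'\rangle$ for $f,f'\in\hh$, and let
$$
\xi^\pm_t=\int_0^\infty e^{-s}w_{x_{t\pm s}}\,\dd s\,,\qquad \xi_t=\xi_t^++\xi_t^-\,,\qquad \phi_t=Z_t+\xi_t\,.
$$
Then, for real $F,G\in L^2(\mu)$ depending only on the modes in $S$, and for $f,f'\in\hh$ supported in $S$,
\begin{align}
\E\, F(\phi_0)\,G(T_{x_t}\phi_t)&=\langle F\psi,e^{-|t|h}G\psi\rangle\,,\label{fk1}\\
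\E\, e^{\langle f,\xi_0^+\rangle+\langle f',\xi_0^-\rangle}&=\langle e^{a(f)}\psi,e^{a(f')}\psi\rangle\,.\label{fk2}
\end{align}
\end{lemma}

\begin{proof}
First cut off $v$ at large $|k|$, and replace $\psi$ by the normalization of $e^{-TH}\Omega$, with $\Omega$ the vacuum. The Feynman--Kac formula involves a Brownian motion $x$ with generator $\Delta$, the process $Z$, and the weight $\exp(-\int_{-T}^TZ_s(e^{ik\cdot x_s}v)\,\dd s)$. For fixed $x$, this weight shifts $Z_t$ by $-\int_{-T}^Te^{-|t-s|}e^{ik\cdot x_s}v\,\dd s$, and it leaves $x$ with the weight
$$
\exp\Big(\frac12\iint_{[-T,T]^2}e^{-|t-s|}\int e^{ik\cdot(x_t-x_s)}\dd\nu\,\dd s\,\dd t\Big).
$$
The same formula shows that $e^{-TH}\Omega$ is a positive mixture of the vectors $e^{a^\dagger(\eta)}\Omega$ with $\eta=-\int_0^Te^{-s}e^{ik\cdot x_s}v\,\dd s\in\hh$. This gives the versions of \eqref{fk1} and \eqref{fk2} for finite $T$.

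If the last weight is expanded in a power series, all the resulting Brownian expectations of plane waves are positive. Inserting $e^{p\cdot(x_t-x_s)}$ multiplies each of them by $e^{|t-s|p^2}$ and a phase. Hence $\E e^{p\cdot(x_t-x_s)}\leq e^{|t-s|p^2}$, and the laws of $x$ are tight.

Now let $T\to\infty$ and then remove the cutoff. The characteristic functions of the increments converge to expressions $\langle e^{-t_1h(p_1)}\cdots e^{-t_nh(p_n)}\rangle$ in which only time differences appear, so the limit has stationary increments. Both identities pass to the limit. For \eqref{fk1} it suffices to consider bounded continuous cylinder functions. For \eqref{fk2} one uses that $\|\xi_0^\pm\|\leq\|w\|$, which bounds all exponential moments of $\N_S$ uniformly.
\end{proof}

We omit the subscript $t=0$ and regard functions of the field as random variables by evaluating them at $\phi_0$. For a random variable $X$, we let $X^{(t)}$ be its value on the shifted configuration $(x_{t+\cdot}-x_t,T_{x_t}Z_{t+\cdot})$, which has the same law as $(x,Z)$. The expectation over $Z$ at fixed $x$ is denoted by $\E_Z$. Differentiation gives
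\begin{equation}\label{eom}
\dot\xi_t=\xi_t^+-\xi_t^-\,,\qquad \ddot\xi_t=\xi_t-2w_{x_t}\,.
\end{equation}
Since $e^{a^\dagger(f)-a(f)}$ is unitary, \eqref{fk2} with $f'=-f$ shows that
\begin{equation}\label{subg}
\E\, e^{\langle f,\dot\xi\rangle}\leq e^{\|f\|^2/2}\,.
\end{equation}
For unit vectors $f$, both $X=\langle f,\dot\xi\rangle$ and $X=Z(f)$ therefore satisfy $\E e^{X^2/4}\leq\sqrt2$. The following moment bound is proved in the appendix.

\begin{lemma}\label{lem:D}
The variable $D=\|\xi-2w\|$ satisfies $\|D\|_p\leq C_pK\sqrt\ell$ for all $p<\infty$.
\end{lemma}

\subsection*{Step 1: The depth of the well}
Let $\beta=\ell^2/K^2$, and let $\pi$ be the probability density on $\R^d$ proportional to $\exp(-\sqrt{1+y^2/K^4})$. Note that $|\nabla_y\ln\pi|\leq K^{-2}$. As a smooth substitute for the maximum of $V$ we take
$$
F=\frac1\beta\ln\int e^{\beta V(y)}\pi(y)\,\dd y\,.
$$
We write $[\,\cdot\,]$ for the average over $y$ with the probability density $e^{\beta(V-F)}\pi$, and $[\,\cdot\,;\,\cdot\,]$ for the covariance. Then
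\begin{equation}\label{derF}
\nabla F=[w_y]\,,\qquad \nabla^2F(f,f')=\beta\big[\langle w_y,f\rangle;\langle w_y,f'\rangle\big]\,.
\end{equation}
In particular $\nabla^2F\geq0$ and $\tr\nabla^2F\leq\beta[r^2]$. A translation of the field by $z$ amounts, after a change of variables, to replacing $\pi$ by $\pi(\cdot-z)$. Denoting the resulting average by $[\,\cdot\,]_z$, we have
\begin{equation}\label{shift}
|F\circ T_z-F|\leq|z|\,,\qquad \big|[G]_z-[G]\big|\leq\big(e^{2|z|/K^2}-1\big)\big[|G-G(0)|\big]
\end{equation}
for any function $G$ of $y$.

For random variables that may also depend on $y$, we set $\|X\|_p=(\E[|X|^p])^{1/p}$. We write $X\prec K^s$ or $X=O_\prec(K^s)$ if for every $p<\infty$ there is a $C_p$ with $\|X\|_p\leq C_p\ell^{C_p}K^s$. We claim that
\begin{equation}\label{gibbs}
\|(V(0)-F)_+\|_p\leq C_pK^2/\ell\,,\qquad \|r\|_p\leq C_pK\sqrt\ell\,,\qquad X_y\prec1\,,
\end{equation}
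the last bound being valid for any family with $\E e^{X_y^2/4}\leq\sqrt2$ for each fixed $y$.

To see this, write $Z(w_y-w)=r(y)\zeta_y$ with standard Gaussians $\zeta_y$. Since $2\langle w,w_y-w\rangle=-r(y)^2$, we have
\begin{equation}\label{well}
|V(y)-V(0)+r(y)^2|\leq r(y)\,(D+|\zeta_y|)\,.
\end{equation}
The ball $|y|\leq K^{-2}$ has $\pi$-measure at least $e^{-C\ell}$, and $r\leq C$ there. Restricting the integral in $F$ to this ball and using Jensen's inequality gives the first bound in \eqref{gibbs}. Next, \eqref{well} implies $V(y)\leq V(0)-r^2/2+D^2+\zeta_y^2$, so that
$$
\ln\big[e^{\beta r^2/2+X_y^2/8}\big]\leq\beta\,(V(0)-F+D^2)+\ln\int e^{\beta\zeta_y^2+X_y^2/8}\,\pi(y)\,\dd y\,.
$$
For $\beta\leq1/8$ the last integral has expectation at most $\sqrt2$. The right side is hence bounded by $C_p\ell^3$ in $L^p$. The other two bounds now follow from Jensen's inequality in the form $[G^p]\leq(p+\ln[e^G])^p$ for $G\geq0$.

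\subsection*{Step 2: The Poincar\'e inequality}
Let $\bar F=\E_ZF$. By \eqref{gsr}, \eqref{gap} and \eqref{shift},
$$
\Var\bar F+\E\Var_ZF=\Var F\leq\E\|\nabla F\|^2+1\,.
$$
On the other hand, Gaussian variances obey the lower bound
$$
\Var_ZF\geq\E_Z\|\nabla F\|^2-\tfrac12\E_Z\|\nabla^2F\|_{\rm HS}^2
$$
of Houdr\'e and Kagan \cite{HK}. On the $n$th Wiener chaos, $n\geq1$, it is the inequality $1\geq n-n(n-1)/2$. The gradient terms cancel because the gap in \eqref{gap} is exactly $1$, and we are left with
\begin{equation}\label{varF}
\Var\bar F\leq1+\tfrac12\beta^2\,\E[r^4]\prec1\,.
\end{equation}

\subsection*{Step 3: The driving force}
Define the function of the field
$$
U=[V+r^2]-F\,.
$$
We have $[V]\geq F$ by Jensen's inequality, and $\nabla U=\beta[w_y;V+r^2]$. Hence \eqref{gibbs} and \eqref{well} give
\begin{equation}\label{U1}
U\prec K^2\,,\qquad\|\nabla U\|\prec K\,.
\end{equation}
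Furthermore $U\circ T_z=[V+r(\cdot-z)^2]_z-F\circ T_z$. For $|z|\leq1/K$, \eqref{shift} thus implies
\begin{equation}\label{U2}
U\circ T_z-U=\big[r(\cdot-z)^2-r^2\big]+|z|\,O_\prec(1)\,.
\end{equation}
Since $|\nabla_yr^2|\leq CK^2r$, it follows that $|\partial U|\prec K^3$.

Consider now the $C^2$ function $f(t)=\E_ZF(\phi_t)$ for $|t|\leq1$. By \eqref{shift}, $|f(t)-\bar F^{(t)}|\leq|x_t|$, so \eqref{varF} gives
\begin{equation}\label{ft}
\|f(t)-\E\bar F\|_2\prec1\,.
\end{equation}
By \eqref{eom},
$$
f''(t)=\E_Z\Big(\langle\nabla F(\phi_t),\xi_t-2w_{x_t}\rangle+\nabla^2F(\phi_t)(\dot\xi_t,\dot\xi_t)\Big).
$$
We use \eqref{shift} to move the center of $\pi$ from $0$ to $x_t$. In the first term this causes an error $O_\prec(1)$, because $|\langle w_y-w,\xi-2w\rangle|\leq rD\prec K^2$. The second term is itself $O_\prec(1)$, because $\langle w_y-w,\dot\xi\rangle\prec K$ by \eqref{subg} and \eqref{gibbs}. Thus
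$$
f''(t)=\big(\E_Z\langle\nabla F,\xi-2w\rangle\big)^{(t)}+O_\prec(1)\,.
$$
Gaussian integration by parts gives $\E_Z[Z(w_y)]=\E_Z\tr\nabla^2F$. Together with $2\langle w_y,w\rangle=2\|w\|^2-r^2$, this leads to
$$
\E_Z\langle\nabla F,\xi-2w\rangle=\E_ZU+\bar F-2\|w\|^2-\E_Z\tr\nabla^2F\,.
$$
Finally, $\|U-\E_ZU\|_2\prec K$ by \eqref{U1} and the Gaussian Poincar\'e inequality. With the number $u_0=2\|w\|^2-\E\bar F$ we conclude that
\begin{equation}\label{force}
\|f''(t)-U^{(t)}+u_0\|_2\prec K\qquad\text{for }|t|\leq1\,.
\end{equation}

\subsection*{Step 4: The force is almost constant}
Let $\tau=K^{-1/2}$. Since
$$
\int(\tau-|t|)_+f''(t)\,\dd t=f(\tau)+f(-\tau)-2f(0)\,,
$$
the bounds \eqref{ft} and \eqref{force} imply that $\Var\int(\tau-|t|)_+U^{(t)}\dd t\prec1$. With $\Psi=(U-\E U)\psi$, this variance equals
$$
\iint(\tau-|t|)_+(\tau-|s|)_+\langle\Psi,e^{-|t-s|h}\Psi\rangle\,\dd s\,\dd t\geq c\,\tau^3\langle\Psi,(h+\tau^{-1})^{-1}\Psi\rangle\,,
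$$
by \eqref{fk1} and the spectral theorem. From \eqref{gsr} and the bounds on $U$, $\nabla U$ and $\partial U$ we also have $\langle\Psi,(h+\tau^{-1})\Psi\rangle\prec K^6$. Cauchy--Schwarz gives $\|\Psi\|^4\prec K^{3/2}K^6$, that is,
\begin{equation}\label{varU}
\Var U\prec K^{4-1/4}\,.
\end{equation}

At this point we use the last hypothesis in \eqref{hyp}. Let $\epsilon=K^{-1/40}$. By \eqref{varU}, the event $\mathcal A=\{|U-\E U|>\epsilon^3K^2\}$ has $\mu(\mathcal A)\prec K^{-1/10}$, so $\mu(\mathcal A)\leq\epsilon$ for large $K$. For $|z|=\epsilon/K$,
$$
\mu(T_z^{-1}\mathcal A)\leq2\mu(\mathcal A)+2\|(e^{iz\cdot P}-1)\psi\|^2\leq2\epsilon+4|z|\langle|P|\rangle\leq C\epsilon\,.
$$
Let $z_1,\dots,z_d$ be the coordinate vectors of length $\epsilon/K$. Outside an event of probability $C\epsilon$, the sum $\sum_j(U\circ T_{z_j}+U\circ T_{-z_j}-2U)$ is then at most $C\epsilon^3K^2$ in absolute value. By \eqref{U2} this sum differs by $O_\prec(1)$ from
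$$
W=4\sum_j\int_S(1-\cos k\cdot z_j)\,[\cos k\cdot y]\,\dd\nu=\frac{2\epsilon^2}{K^2}\big[\langle k^2w_y,w\rangle\big]+O(\epsilon^4K^2)\,.
$$
Since $|W|\leq C\epsilon^2K^2$ holds everywhere, we get $\E|W|\leq C\epsilon^3K^2$. Therefore
\begin{equation}\label{Jup}
J:=\E\big[\langle k^2w_y,w\rangle\big]\leq CK^{4-1/40}\,.
\end{equation}

\subsection*{Step 5: The well is not flat}
We complete the proof by showing that $J\geq\ell^{-C}K^4$, which contradicts \eqref{Jup} for large $K$.

If $S=\{|k|\leq K/\ell\}$, then
$$
\langle k^2w_y,w\rangle=\sigma_S-\int_Sk^2(1-\cos k\cdot y)\,\dd\nu\geq\sigma_S-\frac{K^2}{2\ell^2}\,r(y)^2\,.
$$
Hence $J\geq K^4/(2A)-CK^4/\ell$ by \eqref{S} and \eqref{gibbs}.

Let now $S=\{K/\ell<|k|\leq K\}$, in which case $\|\xi\|\leq2\|w\|\leq C\ell K$. The function $j(t)=\E_Z\langle\nabla F(\phi_t),k^2\dot\xi_t\rangle$ satisfies $j(t)\prec K^3$ for $0\leq t\leq1$, since $\|k^2w\|\leq CK^3$. Arguing as for $f''$ in Step 3, we find
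$$
\E\, j'(t)=\E\big[\langle k^2w_y,\xi-2w\rangle\big]+O_\prec(K^2)\,.
$$
We integrate over $0\leq t\leq1$. Since $\langle k^2w_y,\xi\rangle=-\Delta_yV-Z(k^2w_y)$ and $Z(k^2w_y)\prec K^3$, the result is
\begin{equation}\label{Jlow}
2J=\E[-\Delta_yV]+O_\prec(K^3)=\beta\|\nabla_yV\|_2^2+O_\prec(K^3)\,.
\end{equation}
In the last step we integrated by parts in $y$, using $\nabla_yV\prec K^3$ for the term containing $\nabla_y\ln\pi$.

The vector field $\Theta(y)=\phi(-ik|k|^{-2}w_y)$ has divergence $V$. Moreover $\Theta\prec K$, because $\||k|^{-1}w\|\leq C\ell^2$. Another integration by parts therefore gives
$$
\E[V]\leq\beta\|\Theta\|_2\|\nabla_yV\|_2+O_\prec(K^{-1})\,.
$$
On the other hand, by \eqref{gibbs}, \eqref{pull} and \eqref{S},
$$
\E[V]\geq\E F\geq2\int_S\rho\,\dd\nu-\frac{CK^2}\ell\geq\frac{K^2}{2A}\,.
$$
Thus $\|\nabla_yV\|_2\geq\ell^{-C}K^3$, and \eqref{Jlow} yields $J\geq\ell^{-C}K^4$. \qed

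\section{Proof of Theorem~\ref{thm:main}(b)}

As in \cite{Dahl,Seir}, we separate the states with one phonon from those with several. The difference is that we add the one phonon to the interacting ground state rather than to the vacuum. Throughout, $o(1)$ denotes a quantity that tends to zero as $Q=Q(v)\to0$, uniformly in $v$ and in the vectors involved.

Let $C$ be the constant in \eqref{uv}. Fix $\lambda_1\in(0,1]$ with $C\lambda_1\leq1/20$, and in this section define $K_0$ by $\lambda_1^{1/4}K_0^{3/2}=2$. Let $v_<=1_{|k|\leq K_0}v$, so that $\|kv_<\|=o(1)$. Lemma~\ref{lem:uv} with $f=0$ and $\kappa_0^2=\lambda$, combined with \eqref{kappa}, gives
\begin{equation}\label{small}
h\geq(1-C\lambda)M+\lambda^{1/4}|P|^{3/2}-C\lambda-o(1)\qquad\text{for }\lambda\geq24Q\,.
\end{equation}

A Weyl transformation maps $\N$ to $M$. It maps the vacuum to a positive coherent state $\Omega'$, and $P$ to $P'=P+b(kv_<)+b^\dagger(kv_<)$. The choice $\lambda=24Q$ in \eqref{small} shows that $\langle M\rangle=o(1)$, and hence
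\begin{equation}\label{close}
\|(M+1)^{1/2}(\psi-\Omega')\|=o(1)\,.
\end{equation}
The choice $\lambda=\lambda_1$ gives $M+|P|^{3/2}\leq C(h+1)$. In terms of $\|\chi\|_\pm=\|(h+1)^{\pm1/2}\chi\|$, this implies
\begin{equation}\label{interp}
\|P\chi\|_-\leq C\||P|^{1/4}\chi\|\leq C\|\chi\|^{2/3}\||P|^{3/4}\chi\|^{1/3}\,.
\end{equation}
In particular $\|P\psi\|_-=o(1)$, by \eqref{close} and $\|P\Omega'\|=\|kv_<\|$.

In the following, $f$ ranges over $L^2(\{|k|\leq K_0\})$. Let $\mathcal K$ be the orthogonal complement of $\Omega'$ and of all $b^\dagger(f)\Omega'$. Since $P'$ commutes with $M$, Duhamel's formula for $e^{iy\cdot P}-e^{iy\cdot P'}$ shows that
$$
\big\|\big(e^{-P^2/K_0^2}-e^{-P'^2/K_0^2}\big)(M+1)^{-1/2}\big\|=o(1)\,.
$$
Using $t^{3/2}\geq1-e^{-t^2}$ in \eqref{small} with $\lambda=\lambda_1$, we obtain $h\geq\frac9{10}M+2(1-e^{-P'^2/K_0^2})-\frac1{10}$ for small $Q$. The right side is at least $3/2$ on $\mathcal K$, so
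\begin{equation}\label{block3}
\langle\chi,(h-1)\chi\rangle\geq\tfrac15\|\chi\|_+^2\qquad\text{for }\chi\in\mathcal K\cap\D\,.
\end{equation}

Next we consider $\psi_f=b^\dagger(f)\psi$, and set $X_f^2=\|kf\|^2+|\langle v_<,kf\rangle|^2$. We have $(h-1)\psi_f=\Gamma_f\psi$ with
$$
\Gamma_f=[P^2,a^\dagger(f)]=2P\cdot a^\dagger(kf)-a^\dagger(k^2f)=2a^\dagger(kf)\cdot P+a^\dagger(k^2f)\,.
$$
Both $a^\dagger(kf)$ and $a^\dagger(k^2f)$, multiplied by $(M+1)^{-1/2}$ from the right, have norm at most $CX_f\leq C\|f\|$. The finite number $B=\sup_{\|f\|=1}\|\psi_f\|_+$ thus satisfies $B^2\leq C+CB(1+B^{1/3})$, by \eqref{interp}. Hence $B\leq C$.

It follows that the vectors $\chi=a^\dagger(k_jf)(\psi-\Omega')$ satisfy $\||P|^{3/4}\chi\|\leq CX_f$, while $\|\chi\|=o(1)X_f$ by \eqref{close}. So \eqref{interp} gives $\|\Gamma_f(\psi-\Omega')\|_-=o(1)X_f$. We evaluate $\Gamma_f\Omega'$ with the last expression for $\Gamma_f$, using $P\Omega'=-b^\dagger(kv_<)\Omega'$ and $|\langle v_<,k^2f\rangle|=o(1)X_f$, and arrive at
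\begin{equation}\label{block2}
\|(h-1)\psi_f-b^\dagger(k^2f)\Omega'\|_-=o(1)X_f\,.
\end{equation}

For the diagonal term we use the identity
\begin{equation}\label{sumrule}
\langle\psi_f,(h-1)\psi_f\rangle+\|b(f)\psi\|_+^2=\langle[a(f),\Gamma_f]\rangle=\|kf\|^2+2\|a(kf)\psi\|^2\,,
\end{equation}
where a term proportional to $\langle P\rangle=0$ has dropped out. Since $a(kf)=b(kf)-\langle kf,v_<\rangle$ and $\langle M\rangle=o(1)$, the right side is at least $(1-o(1))X_f^2$. By the pull-through formula,
$$
b_k\psi=v_k(h(k)+1)^{-1}(2k\cdot P+k^2)\psi\,.
$$
For $|k|\leq K_0$, \eqref{gal} and the resolvent identity show that this vector differs from $2v_k\,k\cdot(h+1)^{-1}P\psi$ by at most $C|v_k|k^2$ in $\|\cdot\|_+$. Therefore
$$
\|b(f)\psi\|_+\leq C\big(\|P\psi\|_-+\|kv_<\|\big)X_f=o(1)X_f\,,
$$
and for small $Q$
\begin{equation}\label{block1}
\langle\psi_f,(h-1)\psi_f\rangle\geq\tfrac12X_f^2\,.
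\end{equation}

By \eqref{close}, the map sending $\alpha\Omega'+b^\dagger(f)\Omega'$ to the projection of $\alpha\psi+\psi_f$ onto $\mathcal K^\perp$ is close to the identity, hence invertible. Every $\Psi\in\D$ can thus be written as $\Psi=\alpha\psi+\psi_f+\chi$ with $\chi\in\mathcal K\cap\D$. The operator
$$
\tilde h=h-1+|\psi\rangle\langle\psi|=(1-|\psi\rangle\langle\psi|)(h-1)
$$
annihilates $\psi$. From \eqref{block2} and \eqref{close} we get $|\langle\chi,\tilde h\psi_f\rangle|=o(1)X_f\|\chi\|_+$. With \eqref{block3} and \eqref{block1},
$$
\langle\Psi,\tilde h\Psi\rangle\geq\tfrac12X_f^2-o(1)X_f\|\chi\|_++\tfrac15\|\chi\|_+^2\geq0
$$
for small $Q$. This is \eqref{gap}. \qed

\section{Proof of Theorem~\ref{thm:mass}}

We assume \eqref{gap} and return to the $K_0$ of Section~\ref{sec:a}. By \eqref{concl} and Lemma~\ref{lem:uv} with $\kappa_0^2=\lambda=384d$,
\begin{equation}\label{m1}
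\langle M\rangle\leq C\,,\qquad|P|^{3/2}\leq C(h+M+1)\,.
\end{equation}
Let $\Omega'>0$ be the normalized coherent state with $M\Omega'=0$. Then $\gamma'=\Omega'^2\gamma$ is a shifted Gaussian measure, and $\psi'=\psi/\Omega'$ satisfies $\mu=\psi'^2\gamma'$ and $\int\|\nabla\psi'\|^2\dd\gamma'=\langle M\rangle$. We shall use the logarithmic Sobolev, concentration and $L^1$ Poincar\'e inequalities for Gaussian measures, whose constants do not depend on the dimension \cite{BGL}. The first one bounds the entropy of $\mu$ relative to $\gamma'$ by $2\langle M\rangle$. Hence, for any event $\mathcal A$,
\begin{equation}\label{m2}
\mu(\mathcal A)\,\ln\big(1/\gamma'(\mathcal A)\big)\leq C\,.
\end{equation}

We claim that
\begin{equation}\label{m3}
\int\psi'^{-2}\,\dd\gamma'\leq C\,.
\end{equation}
The argument is one due to Talagrand for partition functions of disordered systems, see \cite{CH}. Let $\psi_n$ be the conditional expectation of $\psi'$ under $\gamma'$, given the first $n$ coordinates in an orthonormal basis of $\hh$. By the proof of Lemma~\ref{lem:path}, $\psi'$ is an $L^2$ limit of positive mixtures of exponentials $e^{\phi(f)}$. Hence $\ln\psi_n$ is convex on $\R^n$. Since $\int|\nabla\psi_n|^2\dd\gamma'\leq C$, the set
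$$
\mathcal G=\{\psi_n\geq1/2\,,\ |\nabla\ln\psi_n|\leq C_1\}
$$
has mass at least $1/2$ under $\psi_n^2\gamma'$, for a suitable constant $C_1$ and all large $n$. The analogue of \eqref{m2} for $\psi_n$ gives $\gamma'(\mathcal G)\geq c$. By convexity, $\psi_n\geq\frac12\exp(-C_1\operatorname{dist}(\cdot,\mathcal G))$. Gaussian concentration now bounds $\int\psi_n^{-2}\dd\gamma'$, and \eqref{m3} follows from Fatou's lemma.

Second order perturbation theory and \eqref{gsr} lead to the familiar variational formula
$$
\frac1{m_{\rm eff}}=\inf_F\int\left(\|\nabla F\|^2+|e_1+\partial F|^2\right)\dd\mu\,,
$$
with $F$ real and $F\psi\in\D$. As \eqref{gsr} is a Dirichlet form, we may restrict to bounded $F$. Suppose that the integral is at most $\epsilon\leq1$ for some such $F$. By \eqref{m3}, $F=(F\psi')/\psi'$ belongs to $W^{1,1}(\gamma')$, and with $F_0=\int F\dd\gamma'$ we have
$$
\int|F-F_0|\,\dd\gamma'\leq C\int\|\nabla F\|\,\dd\gamma'\leq C\sqrt\epsilon\,.
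$$
By \eqref{m2}, $F-F_0$ then tends to zero in $\mu$-probability as $\epsilon\to0$, at a rate independent of $v$. For $G=\sin(F-F_0)$ this implies $\|G\psi\|\to0$ and
$$
\int\partial_1G\,\dd\mu=\int\cos(F-F_0)\,\partial_1F\,\dd\mu\to-1\,.
$$
On the other hand, $\langle G\psi,(h+M)G\psi\rangle\leq C$, so \eqref{m1} gives
$$
\Big|\int\partial_1G\,\dd\mu\Big|=2|\langle P_1\psi,G\psi\rangle|\leq2\||P|^{3/4}\psi\|\,\||P|^{1/4}G\psi\|\leq C\|G\psi\|^{2/3}\,.
$$
These statements are incompatible if $\epsilon$ is smaller than a constant depending only on $d$. Hence $m_{\rm eff}\leq C$. \qed

\appendix
\section{Technical bounds}

\begin{proof}[Proof of Lemma~\ref{lem:uv}]
Let $\tilde v=(1+f)1_{|k|>K_0}v$ and $\dd\tilde\nu=\tilde v_k^2\,\dd k$. By \eqref{growth}, $\tilde\nu(|k|\leq\Lambda)\leq\lambda\Lambda^2$ for all $\Lambda$. We shall show that
\begin{equation}\label{uv0}
P^2+\Phi(\tilde v)\geq\kappa^{1/2}|P|^{3/2}-C\kappa^2-\int k^{-2}\dd\tilde\nu\,.
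\end{equation}
This implies \eqref{uv}. Indeed, $H+\Phi(fv)=P^2+\Phi(\tilde v)+M-\nu(|k|\leq K_0)$. Lemma~\ref{lem:ir} and the coherent trial state of amplitude $-1_{|k|>K_0}v/(1+k^2)$ give
$$
E_0+\nu(|k|\leq K_0)\leq\sqrt{d\,q(K_0)}\,K_0^2-\int_{|k|>K_0}\frac{\dd\nu}{1+k^2}\,.
$$
It remains to note that $(1+f)^2\leq1+3f$ and $\int_{|k|>K_0}k^{-4}\dd\nu\leq C\lambda\leq C\kappa^2$.

In \eqref{uv0} the size of $K_0$ plays no role, and by a dilation we may assume that $\lambda=1$, so that $\kappa\geq1$. A ball $B(p,s)$ with $s\leq|p|/2$ is seen from the origin under a solid angle of at most $C(s/|p|)^{d-1}$. Rotation invariance and $d\geq2$ therefore give
\begin{equation}\label{ball}
\tilde\nu(B(p,s))\leq Cs(s+|p|)\qquad\text{for all }p\in\R^d,\ s>0\,.
\end{equation}

We complete a square, in the spirit of the method of interior-boundary conditions (see \cite{Lamp}), but with the kinetic energy shared among the phonons. Consider a configuration of phonons and a further momentum $k$ with $|k|>K_0$. Primed quantities refer to the configuration with $k$ added, so $P'=P+k$. From \eqref{def:kappa} we get $\kappa'\geq\kappa$ and $\kappa'^2\leq(\kappa'/\kappa)^{1/5}\kappa^2+1$, hence $\kappa'\leq2\kappa$. Below, $l$ runs over the phonons of the configuration with $|l|>K_0$. We define
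\begin{gather*}
\omega_l=\min\{1,(\kappa/|l|)^{1/5}\}\,,\qquad t=1+|P|/\kappa\,,\qquad R=\kappa^2t^{3/2}\,,\\
\mathcal N=\{l:\ |l-P|\leq\kappa^{1/5}|P|^{4/5}\}\,,
\end{gather*}
and, with a constant $L$ to be chosen,
$$
\theta_k=\omega_k'\,t'^{3/2}+(P'^2-LR')_+\frac{1_{k\in\mathcal N'}}{|\mathcal N'|}\,.
$$
The last term is understood to vanish if $k\notin\mathcal N'$. We view $\theta_k$ as a positive multiplication operator on $\F$. Cauchy--Schwarz gives
\begin{equation}\label{cs}
\Phi(\tilde v)\geq-\int_{|k|>K_0} a_k^\dagger\theta_ka_k\,\dd k-\int\theta_k^{-1}\dd\tilde\nu\,.
\end{equation}
Both integrals are multiplication operators. Since $\sum_l\omega_l\leq\kappa^2$, the first is at most
\begin{equation}\label{first}
R+(P^2-LR)_+\leq P^2-(L-1)R+C_L\kappa^2\,.
\end{equation}
We split the second at $|k|=\Lambda:=\kappa\max\{B,4t^{5/4}\}$, where $B\geq6^5$ will depend on $L$.

For $|k|\leq\Lambda$ we use $\theta_k^{-1}\leq C(\Lambda/\kappa)^{1/5}(1+|P+k|/\kappa)^{-3/2}$. Since $|P|\leq\Lambda$, a dyadic decomposition in $|P+k|$ and \eqref{ball} give
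\begin{equation}\label{second}
\int_{|k|\leq\Lambda}\theta_k^{-1}\dd\tilde\nu\leq C(\Lambda/\kappa)^{1/5}\kappa\Lambda\leq C_2R+CB^{6/5}\kappa^2\,,
\end{equation}
with $C_2$ independent of $L$ and $B$. We choose $L=C_2+2$.

For $|k|>\Lambda$ we have $|P|\leq|k|/4$ and $|P|\leq\kappa^{1/5}(|k|/4)^{4/5}$. Hence $\frac34|k|\leq|P'|\leq\frac54|k|$ and $k\in\mathcal N'$. Also $R'\leq C\kappa^{1/2}|k|^{3/2}$, so that $P'^2-LR'\geq k^2/4$ if $B$ is large. It follows that
$$
\theta_k^{-1}\leq\frac1{k^2}\Big(1+C(\kappa/|k|)^{1/5}+4(|\mathcal N'|-1)\Big).
$$
The middle term contributes at most $C$ to the integral. If a phonon $l$ of the original configuration belongs to $\mathcal N'$, then $|k-l|\leq3\kappa^{1/5}|k|^{4/5}\leq|k|/2$. In that case $|l|$ is comparable to $|k|$, and $k\in B(l,C\omega_l|l|)$. By \eqref{ball}, the last term therefore contributes at most $C\sum_l\omega_l\leq C\kappa^2$. Thus
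$$
\int_{|k|>\Lambda}\theta_k^{-1}\dd\tilde\nu\leq\int k^{-2}\dd\tilde\nu+C\kappa^2\,.
$$
Inserting this, \eqref{first} and \eqref{second} in \eqref{cs}, and using $R\geq\kappa^{1/2}|P|^{3/2}$, we obtain \eqref{uv0}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:D}]
We estimate the two terms in
$$
D^2=4\langle\xi^+-w,\xi^--w\rangle+\|\dot\xi\|^2
$$
separately. For $k_1,\dots,k_n\in S$, let $\chi=b_{k_1}\cdots b_{k_n}\psi$ and $p=\sum_jk_j$, and set
$$
m_n=\int_{S^n}\|\chi\|^2\,,\qquad e_n^2=\int_{S^n}\langle\chi,(h(p)+K^2)\chi\rangle\,.
$$
By \eqref{fk2}, $m_n=\E\langle\xi^+-w,\xi^--w\rangle^n$. The bound on $M_S$ in Lemma~\ref{lem:ir} gives $m_n\leq Ce_{n-1}^2$. From $b_kP=(P+k)b_k-kv_k$ we obtain the iterated pull-through formula
$$
(h(p)+n)\chi=\sum_jv_{k_j}\,k_j\cdot(2P+2p-k_j)\chi_j-\sum_{i\neq j}v_{k_i}v_{k_j}\,k_i\cdot k_j\,\chi_{ij}\,,
$$
where the subscripts of $\chi$ indicate omitted factors. It shows inductively that $e_n$ is finite. We pair it with $\chi$ and integrate, using \eqref{gal} and $\sigma_S\leq AK^4$, to get
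$$
e_n^2\leq K^2m_n+C_nKe_ne_{n-1}+C_nK^4\sqrt{m_nm_{n-2}}\,,
$$
the last term being absent for $n=1$. Since $m_0=1$ and $e_0=K$, induction gives $e_n\leq C_nK^{n+1}$ and $m_n\leq C_nK^{2n}$. Taking $n$ even, we see that the first term of $D^2$ is $O(K^2)$ in every $L^p$.

For the second term we write
$$
\|\dot\xi\|^2=\int\sgn(t)\,e^{-|t|}\langle w_{x_t}-w,\dot\xi\rangle\,\dd t\,.
$$
For $y\in K^{-2}\mathbb Z^d$ let $X_y=\langle w_y-w,\dot\xi\rangle/r(y)$, with $X_0=0$, and let $\Xi=\ln\sum_ye^{X_y^2/4-|y|}\geq0$. By \eqref{subg}, $\E e^\Xi\leq CK^{2d}$, so $\|\Xi\|_p\leq C_p\ell$. We replace $x_t$ by the nearest lattice point $y$, and use $r(y)\leq CK^2|y|$ and $|X_y|\leq2\sqrt{\Xi+|y|}$. This gives
$$
\|\dot\xi\|^2\leq C\|\dot\xi\|+CK^2\int e^{-|t|}(1+|x_t|)\sqrt{\Xi+1+|x_t|}\,\dd t\,.
$$
The Gaussian bound on $x_t$ in Lemma~\ref{lem:path} now shows that $\|\dot\xi\|^2$ is $O(K^2\ell)$ in every $L^p$.
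\end{proof}

\end{document}
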